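\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\PSL}{{\mathrm{PSL}}}
\newcommand{\AGL}{{\mathrm{AGL}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\Out}{{\mathrm{Out}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Alt}{{\mathrm{Alt}}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bO}{{\mathbf{O}}}
\newcommand{\bF}{{\mathbf{F}}}
\newcommand{\bR}{{\mathbf{R}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\Al}{\textup{\textsf{A}}}
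\newcommand{\Sy}{\textup{\textsf{S}}}
\newcommand{\pl}{{\mathcal L}}

\begin{document}

\title[A sharp Landau theorem for $\pi$-regular classes]
{A sharp Landau theorem for\\ $\pi$-regular conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\pi$ be a finite set of primes and $G$ a finite group with
$\bO_\pi(G)=1$ and $k$ classes of $\pi$-regular elements. We prove
that $G/\bF(G)$ has an abelian normal $\pi$-subgroup of index at most
$\exp((\kappa_\pi+o(1))(\log k)^2\log\log k)$, where
$\kappa_\pi^{-1}=2\zeta(2)\prod_{p\in\pi}(1-1/p)$. The constant
$\kappa_\pi$ is best possible for every $\pi$. For solvable groups
the index is polynomial in $k$. This strengthens a theorem of
Moret\'o and Nguyen on $p$-regular classes and answers their two
questions on sets of primes.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

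Landau~\cite{Landau} proved in 1903 that only finitely many finite
groups have a given number $k$ of conjugacy classes. Two lines of
research have grown out of this result. One of them asks for good
bounds. Here the work of L.~Pyber~\cite{Pyber} was refined by
T.\,M.~Keller~\cite{Keller}, and then by B.~Baumeister, A.~Mar\'oti
and H.\,P.~Tong-Viet~\cite{BMT}, who showed that
$\log|G|=O((\log k)^{3+\epsilon})$ if $G$ has trivial solvable
radical. The other asks which classes really need to be counted.
L.~H\'ethelyi and B.~K\"ulshammer~\cite{HK} showed that the classes
of elements of prime power order suffice; see~\cite{CKMS} for a
further improvement.

D.\,S.~Passman~\cite{Passman} asked what can be deduced from the
number $k_{p'}(G)$ of $p$-regular classes. Using a result of
R.\,M.~Guralnick, he bounded the index of the solvable radical
$\bO_\infty(G)$ in terms of this number. The main theorem of
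A.~Moret\'o and H.\,N.~Nguyen~\cite[Theorem~1.1]{MN} says that, if
$\bO_p(G)=1$, then both $|G/\bO_\infty(G)|$ and the index of a suitable
metabelian normal subgroup of $\bO_\infty(G)/\bF(G)$ are bounded in
terms of $k_{p'}(G)$. They also bounded $|G/\bF(G)|_{p'}$
\cite[Theorem~1.2]{MN}. These results are qualitative and concern a
single prime.

In this paper we allow any finite set of primes $\pi$, and we determine
the best bound asymptotically. Let $k_{\pi'}(G)$ be the number of
classes of $\pi$-regular elements of $G$, that is, of $\pi'$-elements.
All groups are finite and logarithms are natural. Put
\[\delta_\pi=\prod_{p\in\pi}\Bigl(1-\frac1p\Bigr),\qquad
\kappa_\pi=\frac{1}{2\zeta(2)\delta_\pi}.\]

\begin{theorem}\label{main}
Let $\pi$ be a finite set of primes and $\epsilon>0$. There is a
constant $C=C(\pi,\epsilon)$ with the following property. If $G\neq1$,
$\bO_\pi(G)=1$ and $k=k_{\pi'}(G)$, then $G$ has a normal subgroup
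$A\supseteq\bF(G)$ such that $A/\bF(G)$ is an abelian $\pi$-group and
\[\log|G:A|\leq(\kappa_\pi+\epsilon)(\log k)^2\log\log k+C.\]
For no $\pi$ can $\kappa_\pi$ be replaced by a smaller constant.
\end{theorem}

Both $|G/\bO_\infty(G)|$ and $|G/\bF(G)|_{\pi'}$ divide $|G:A|$. Thus
the case $\pi=\{p\}$ contains both of the theorems of~\cite{MN} just
quoted. The symmetric groups are asymptotically extremal. For solvable
groups the bound is much smaller, and part of the result holds for
infinite sets of primes as well.

\begin{theorem}\label{solvable}
Let $\pi$ be any set of primes, $G$ a solvable group with
$\bO_\pi(G)=1$, and $k=k_{\pi'}(G)$.
\begin{enumerate}
\item[(i)] $G/\bF(G)$ has a metabelian normal subgroup of index at
most $k^C$, where $C$ is an absolute constant.
\item[(ii)] If $\pi$ is finite, then $G/\bF(G)$ has an abelian normal
$\pi$-subgroup of index at most $k^{C}$, where $C$ depends only on
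$\pi$.
\end{enumerate}
\end{theorem}

For a single prime, bounds of the same order hold uniformly in the
prime.

\begin{theorem}\label{uniform}
There is an absolute constant $C$ such that, if $p$ is a prime,
$\bO_p(G)=1$ and $k=k_{p'}(G)$, then $G/\bF(G)$ has an abelian normal
$p$-subgroup of index at most $\exp(C(\log k)^2\log\log 8k)$, and of
index at most $k^C$ if $G$ is solvable.
\end{theorem}

Questions 9.3 and 9.4 of~\cite{MN} ask whether $|G/\bO_\infty(G)|$ is
bounded in terms of $k_{\pi'}(G)$, for a finite set $\pi$ with
$|\pi|\leq2$ or with $2\notin\pi$. The answer is yes in both cases.

\begin{corollary}\label{questions}
Let $\pi$ be a finite set of primes. Then $|G/\bO_\infty(G)|$ is
bounded in terms of $k_{\pi'}(G)$, for all groups $G$, if and only if
there is no non-abelian simple $\pi$-group. In that case
$\log|G/\bO_\infty(G)|$ satisfies the bound of Theorem~\ref{main}.
\end{corollary}

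It was observed in~\cite{MN} that Fermat primes obstruct any attempt
to bound $|G/\bF(G)|$ itself. The next corollary identifies the
obstruction exactly, for every finite $\pi$.

\begin{corollary}\label{finite}
Let $\pi$ be a finite set of primes. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $k$, there are finitely many groups $G$ with
$\bO_\pi(G)=1$ and $k_{\pi'}(G)=k$.
\item[(ii)] For every $m$, there are finitely many primes $r$ with
$(r-1)_{\pi'}=m$.
\end{enumerate}
\end{corollary}

The proofs use the classification of finite simple groups.
Section~\ref{sec-prelim} collects preliminary results, and
Section~\ref{sec-simple} deals with simple groups. In
Sections~\ref{sec-radical} and~\ref{sec-frames} we prove
Theorem~\ref{solvable}, together with a version of Theorem~\ref{main}
that is too weak by a power of $\log\log k$ in the exponent. This
loss is removed in Section~\ref{sec-main}, by counting classes that
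lie over permutations whose cycles have carefully chosen prime lengths.
The remaining results are deduced in Section~\ref{sec-rest}, and
Section~\ref{sec-examples} contains examples and open questions.

\begin{remark}
The separate treatment of a radical and its quotient, and the use of
orbits on subsets, go back to Pyber~\cite{Pyber}. The distinction
between simple factors with many and with few classes in
Section~\ref{sec-radical} is taken from~\cite{BMT}. The model for
Theorem~\ref{solvable} is Keller's polynomial bound for solvable
groups with trivial Frattini subgroup~\cite{Keller}. Our treatment of
semilinear groups is a quantitative form of the proof of
\cite[Theorem~1.2]{MN}. For one prime, the qualitative improvement
from metabelian to abelian is implicit in that proof.
\end{remark}

\section{Preliminaries}\label{sec-prelim}

Unless stated otherwise, $\pi$ is a fixed finite set of primes. The
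constants implied by $\ll$ and $O(\cdot)$ depend only on $\pi$. We
write $\bR(G)$ for the largest normal subgroup of $G$ all of whose
non-abelian composition factors are $\pi$-groups. The first lemma will
be used without further reference.

\begin{lemma}
Let $\pi$ be any set of primes, $N\trianglelefteq G$ and $H\leq G$.
Then $k_{\pi'}(G/N)\leq k_{\pi'}(G)$ and
$k_{\pi'}(H)\leq|G:H|\,k_{\pi'}(G)$.
\end{lemma}

\begin{proof}
A $\pi'$-element of $G/N$ is the image of the $\pi'$-part of any of
its preimages. For the second inequality, use
$|G|\,k_{\pi'}(G)=\sum_x|\bC_G(x)|$, where $x$ runs over the
$\pi'$-elements of $G$.
\end{proof}

We quote three results on permutation groups. Part (i) is
\cite[Theorem~1]{BP}, and parts (ii) and (iii) follow from
\cite[Corollaries 1.5 and 1.1]{Maroti}.

\begin{lemma}\label{perm}
Let $P$ be a permutation group of degree $n$ with $s$ orbits on
subsets. In \textup{(i)} and \textup{(ii)}, assume that $D\geq5$ and
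that $P$ has no composition factor $\Al_d$ with $d>D$.
\begin{enumerate}
\item[(i)] $n\leq CD\log s$ for an absolute constant $C$.
\item[(ii)] $|P|\leq D^n$.
\item[(iii)] If $P$ is primitive and does not contain $\Al_n$, then
$|P|<50n^{\sqrt n}$.
\end{enumerate}
\end{lemma}

Let $W$ be a faithful primitive $\FF_rX$-module, where $r$ is a prime
and primitivity includes irreducibility. Let $Z$ be a maximal abelian
normal subgroup of $X$. Every normal subgroup of $X$ acts
homogeneously on $W$. Hence $Z$ spans a field $\FF_q$, with $q=r^a$
say, and $X$ acts $\FF_q$-semilinearly. Write $|W|=q^m$.

\begin{lemma}\label{primitive}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] Suppose that $m\geq2$ and that the non-abelian composition
factors of $N\trianglelefteq X$ have order at most $b$. Then
$|N|\leq C_b|W|^{3/4}$, where $C_b$ depends only on $b$.
\item[(ii)] A non-abelian composition factor of $X$ either has order
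at most $\exp(O((\log2m)^2))$, or is $L/\bZ(L)$ for a component $L$ of
$X$. Every component $L$ satisfies $\bC_W(L)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_0=\bC_X(Z)\leq\GL_m(q)$, so that $|X:X_0|\leq a$. Let
$F=\bF(X_0)$, and let $E$ be the product of the components of $X$. We
have $E\leq X_0$. Every abelian normal subgroup of $X$ inside $X_0$
lies in $Z$. Therefore $\bZ(F)=Z$ and $\bC_{X_0}(FE)=Z$. Also $F$ has
class at most $2$, for otherwise the last but one nontrivial term of
its lower central series would be abelian and not central. Elements
from different cosets of $Z$ in $F$ are eigenvectors, for the
conjugation action of $F$ on $M_m(\FF_q)$, with different characters.
So $|F/Z|\leq m^2$.

As $E$ acts homogeneously, its irreducible constituents on $W$ are
faithful, even over an algebraically closed field. This gives
$\bC_W(L)=0$ for each component $L$. An absolutely irreducible
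constituent has dimension at most $m$ and is a tensor product of
nontrivial modules for the components. Thus there are at most
$\log_2m$ components.

Let $X_1$ be the subgroup of $X_0$ that centralizes $F/Z$ and
normalizes each component. Then $\log|X_0:X_1|\ll(\log2m)^2$, and
$X_1/Z$ embeds in
\[\Hom(F/Z,Z)\times\prod_L\Aut(L/\bZ(L)),\]
where the first factor has order at most $m^2$. Since outer
automorphism groups of simple groups are solvable, (ii) follows. In
(i), the subgroup $N$ centralizes every component that it does not
contain. Hence
\[|N|\leq q(\log_2q)\exp(C(\log2m)^2),\]
with $C$ depending only on $b$. This implies (i).
\end{proof}

Our last lemma rests on a consequence of the $p$-adic
Thue--Siegel--Roth theorem, see \cite[Theorem~2.1(i)]{BEG}: if
$f\in\mathbb Z[t]$ has degree $n\geq2$ and no multiple zeros, then
$|f(y)|_\pi\leq C(f,\pi,\epsilon)|f(y)|^{1/n+\epsilon}$ for every
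$\epsilon>0$ and every integer $y$ with $f(y)\neq0$.

\begin{lemma}\label{numbers}
For integers $x,a\geq2$ we have $(x^a-1)_{\pi'}\gg x^{a/3}$. If
$\pi=\{p\}$ and $p\mid a$, then the implied constant is absolute.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime divisor of $a$ and put $y=x^{a/\ell}$. Every
prime divisor of $(y^\ell-1)/(y-1)$ is at least $\ell$. So if $\ell$
exceeds every prime in $\pi$, then $(x^a-1)_{\pi'}\geq y^{\ell-1}$.
For the finitely many remaining $\ell$, apply the quoted result to
$t^\ell-1$ with $\epsilon=1/6$.

For the last statement we may assume that $p$ is odd, and we take
$\ell=p$. If $p\nmid y-1$, then $p\nmid y^p-1$. If $p\mid y-1$, then
$(y^p-1)/(y-1)$ has $p$-part $p<y$, so its $p'$-part is at least
$y^{p-2}\geq y^{p/3}$.
\end{proof}

\section{$\pi$-Regular classes of simple groups}\label{sec-simple}

For a non-abelian simple group $S$, let $c(S)$ be the number of
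$\Aut(S)$-orbits on the $\pi'$-elements of $S$. Put
$\gamma=2\sqrt{\zeta(2)\delta_\pi}$, so that $\kappa_\pi=2/\gamma^2$.

\begin{proposition}\label{simple}
\textup{(i)} Both $\log c(\Al_d)$ and $\log k_{\pi'}(\Sy_d)$ are
asymptotic to $\gamma\sqrt d$ as $d\to\infty$.

\textup{(ii)} If $S$ is of Lie type, of rank $\rho$ over $\FF_q$, then
$\rho\log q\ll1+\log c(S)$.
\end{proposition}

\begin{proof}
(i) Let $f(d)=k_{\pi'}(\Sy_d)$. This is the number of partitions of
$d$ into $\pi'$-numbers. By a theorem of Erd\H os~\cite{Erdos} (see
also~\cite{Nathanson}), if the allowed parts have greatest common
divisor $1$ and density $\delta>0$, then the logarithm of the number
of partitions of $d$ is asymptotic to $2\sqrt{\zeta(2)\delta d}$. For
$d\geq7$, the number $c(\Al_d)$ counts those partitions into
$\pi'$-numbers that are cycle types of even permutations. If
$2\in\pi$, all of them are. Otherwise a partition of $d-2$ can be made
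even by adding either a part $2$ or two parts $1$. In both cases
$f(d-2)/2\leq c(\Al_d)\leq f(d)$.

\medskip

(ii) We have $|\Out(S)|\ll\rho\log q$. It is therefore enough to prove
that $\rho\log q\ll1+\log k_{\pi'}(S)$.

Suppose first that $S=L/\bZ(L)$, where $L$ is a quasisimple classical
group with natural module of dimension $n\geq12$. Put
$j=\lfloor n/2\rfloor-2$. Then $L$ contains $\SL_{j+1}(q)$, acting
naturally on a subspace, which is totally singular if there is a form.
So $L$ contains $\GL_j(q)$, and hence a copy of $\FF_{q^j}^\times$ in
which each element $t$ has $t$ as an eigenvalue. Since
$|\bZ(L)|\leq n$, at most $n^2$ of these elements map into any one
class of $S$. By Lemma~\ref{numbers},
$k_{\pi'}(S)\gg q^{j/3}/n^2$, as required.

In the remaining cases $\rho$ is bounded, and $S$ has a faithful
representation of degree at most $248$ in its defining characteristic.
Apart from the Suzuki groups, $S$ contains $\SL_2(q)$ or $\PSL_2(q)$,
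and so has elements of both orders $(q\pm1)/\gcd(2,q-1)$. A Suzuki
group has an element of order $q-1$, where $q$ is a proper power of
$2$. In either case Lemma~\ref{numbers} gives a semisimple
$\pi'$-element $x$ of order $e\gg q^{1/3}$. Some eigenvalue of $x$ has
order at least $e^{1/248}$. Thus the powers of $x$ have at least
$e^{1/248}/248$ different spectra, and the result follows.
\end{proof}

\begin{corollary}\label{simplecor}
There are finitely many non-abelian simple $\pi$-groups. Let $S$ be
any other non-abelian simple group, so that $c(S)\geq2$. If
$S=\Al_d$, then $d\ll(\log c(S))^2$. Otherwise
$\log|\Aut(S)|\ll(\log c(S))^2$. In all cases
$\log|\Aut(S)|\ll(\log c(S))^3$. If $|\pi|=1$, then the implied
constants are absolute.
\end{corollary}

\begin{proof}
Since $\log|\Aut(S)|\ll\rho^2\log q$ for groups of Lie type, only the
last statement needs comment. For groups of Lie type, use the bound
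$k_{p'}(S)>q^\rho/(17\rho^2)$ of \cite[Theorem~1.4]{HM}. For
alternating groups, Glaisher's identity says that $k_{p'}(\Sy_d)$
counts the partitions of $d$ in which each part occurs fewer than $p$
times. Hence $k_{p'}(\Sy_d)\geq k_{2'}(\Sy_d)$.
\end{proof}

\section{A first bound for $|G:\bR(G)|$}\label{sec-radical}

Let $\lambda$ be a real number exceeding a suitable constant
$\lambda_0$. We call a non-abelian simple group $S$ \emph{large} if
$c(S)\geq\lambda^7$. Composition factors are always counted with
multiplicity.

\begin{proposition}\label{radical}
Suppose that $k_{\pi'}(G)\leq e^\lambda$.
\begin{enumerate}
\item[(i)] The alternating composition factors of $G$ have degree
$O(\lambda^2)$.
\item[(ii)] The sum of $\log c(S)$ over the large composition factors
$S$ of $G$ is $O(\lambda\log\lambda)$.
\item[(iii)] If $D\geq5$ and $G$ has no composition factor $\Al_d$
with $d>D$, then
\[\log|G:\bR(G)|\ll\lambda^2+\lambda\sqrt D(\log\lambda)^7.\]
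\end{enumerate}
In particular, $\log|G:\bR(G)|\ll\lambda^2(\log\lambda)^7$.
\end{proposition}

\begin{proof}
(i) Let $S\times\cdots\times S$ be a non-abelian chief factor of $G$.
Its $\pi'$-elements of the form $(x,1,\dots,1)$ meet at least $c(S)$
orbits of $G$. So $c(S)\leq e^\lambda$, and Corollary~\ref{simplecor}
applies.

\medskip

(ii) Put $Q_1=G/\bR(G)$. If $Q_i\neq1$, then its socle has trivial
centralizer and is a product of $t_i$ non-abelian simple groups, none
of them a $\pi$-group. Let $P_i$ be the permutation group that $Q_i$
induces on these factors, and put $Q_{i+1}=P_i/\bR(P_i)$. All these
groups are quotients of $G$. The large composition factors of $G$ are
exactly the large factors of the socles of the $Q_i$.

Every set of factors of the socle of $Q_i$ is the support of a
$\pi'$-element. So $P_i$ has at most $e^\lambda$ orbits on subsets,
and $t_i\ll\lambda^3$ by (i) and Lemma~\ref{perm}(i). Also
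$4^{t_{i+1}}$ divides $t_i!$, whence $t_{i+1}<t_i/2$. Thus only
$O(\log\lambda)$ of the groups $Q_i$ are nontrivial.

Let $S_1,\dots,S_u$ be the large factors of the socle of $Q_i$.
Counting orbits on the $\pi'$-elements of their product gives
$\prod_jc(S_j)\leq e^\lambda u!$. As
$c(S_j)\geq\lambda^7\geq t_i^2$, we have
$u!\leq t_i^u\leq\prod_jc(S_j)^{1/2}$. Hence
\begin{equation}\label{layer}
\sum_j\log c(S_j)\leq2\lambda,
\end{equation}
and (ii) follows.

\medskip

(iii) Let $N/M$ be a chief factor of a group $P$, and let $T/M$ be a
Sylow $2$-subgroup of $N/M$. Then $P=N\bN_P(T)$, the index of
$\bN_P(T)$ is at most $|N/M|$, and $\bN_N(T)/M$ is solvable.
Applying this repeatedly, we find $H\leq P_1$ with no large
alternating composition factor, whose index is at most the product of
the orders of the large alternating composition factors of $P_1$.
Each such factor $\Al_d$ satisfies
\begin{equation}\label{altorder}
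\log d!\ll\sqrt D\,(\log\lambda)\log c(\Al_d).
\end{equation}
By (ii), $\log|P_1:H|\ll\lambda\sqrt D(\log\lambda)^2$.

The group $H$ has at most $e^\lambda|P_1:H|$ orbits on subsets, and
its alternating composition factors have degree $O((\log\lambda)^2)$.
So Lemma~\ref{perm}(i) gives
$t_1\ll\lambda\sqrt D(\log\lambda)^4$.

Finally, $\log|Q_1|\leq t_1\log t_1+\sum_S\log|\Aut(S)|$, where $S$
runs over the factors of the socle. By \eqref{layer}, \eqref{altorder}
and Corollary~\ref{simplecor}, the large factors contribute
$O(\lambda^2+\lambda\sqrt D\log\lambda)$. Each other factor
contributes $O((\log\lambda)^3)$.
\end{proof}

\section{The solvable part and the proof of
Theorem~\ref{solvable}}\label{sec-frames}

A \emph{frame} for $G$ is a set $\Omega$ of subgroups, called
\emph{cells}, that is invariant under conjugation and has the
following properties.
\begin{enumerate}
\item[(a)] The cells generate their direct product $M$, and
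$\bC_G(M)\leq M$.
\item[(b)] Each cell $W$ is either a non-abelian simple group that is
not a $\pi$-group, or an elementary abelian $\pi'$-group that is a
primitive module for $\bN_G(W)$.
\end{enumerate}
We write $X_W=\bN_G(W)/\bC_G(W)$, and we let $V=\bC_G(M)$ be the
product of the abelian cells. The \emph{weight} of a cell is
\[w(W)=\begin{cases}\log\bigl(2(r-1)_{\pi'}\bigr)&\text{if $|W|=r$ is
prime,}\\ \log|W|&\text{otherwise.}\end{cases}\]
Thus $w(W)\geq\log2$.

Let $A(G,\Omega)$ be the set of elements of $G$ that induce a
$\pi$-automorphism on every cell of prime order and centralize all the
other cells. This is a normal subgroup of $G$, and $A(G,\Omega)/V$ is
an abelian $\pi$-group.

\begin{lemma}\label{frame}
Let $\pi$ be any set of primes and suppose that $\bO_\pi(G)=1$. Then
$\bar G=G/\Phi(G)$ has a frame with $V=\bF(\bar G)=\bF(G)/\Phi(G)$,
and $V$ is complemented in $\bar G$.
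\end{lemma}

\begin{proof}
Since $\Phi(G)\leq\bF(G)$ is a $\pi'$-group, the Schur--Zassenhaus
theorem and the Frattini argument give $\bO_\pi(\bar G)=1$. By
Gasch\"utz's theorems \cite[III.4.4, III.4.5]{Huppert}, $\bF(\bar G)$
is complemented and is a direct product of minimal normal subgroups.
Each of these is induced from a primitive module $W$, and we take the
conjugates of $W$ as cells. The components of $\bar G$ are simple,
because $\Phi(\bar G)=1$, and we take them as the remaining cells.
Then $M$ is the generalized Fitting subgroup, so (a) holds.
\end{proof}

\begin{proposition}\label{weights}
Let $\Omega$ be a frame for $G$, and let $M\leq N\trianglelefteq G$.
Put $\Lambda=1+\log k_{\pi'}(N)+\log|N:\bR(N)|$. Then
\[\sum_{W\in\Omega}w(W)\ll\Lambda\qquad\text{and}\qquad
\log|N:N\cap A(G,\Omega)|\ll\Lambda.\]
\end{proposition}

\begin{proof}
Let $R=\bR(N)$, so that $V\leq R\trianglelefteq G$ and
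$k_{\pi'}(R)\leq e^\Lambda$. The product of the non-abelian cells meets
$R$ trivially. Hence these cells have total weight at most $\Lambda$,
and $R/V$ acts faithfully on $V$. By Corollary~\ref{simplecor}, the
non-abelian composition factors of $R$ have bounded order.

Let $n$ be the number of abelian cells. By considering the supports of
elements of $V$, we see that $R$ has at most $e^\Lambda$ orbits on sets
of abelian cells. Lemma~\ref{perm} gives $n\ll\Lambda$ and
$\log|R:R_1|\ll\Lambda$, where $R_1$ is the kernel of the action of $R$
on $\Omega$.

For each abelian cell $W$, define $q_W$, $a_W$, $m_W$ as in
Lemma~\ref{primitive}, making conjugate choices for conjugate cells.
The image $R_W$ of $R_1$ in $X_W$ is normal, so
$|R_W|\ll|W|^{3/4}$ whenever $m_W\geq2$. Counting the orbits of $R_1$
on $V$ gives
\[\prod_{m_W\geq2}|W|/|R_W|\leq k_{\pi'}(R_1)\leq e^{O(\Lambda)}.\]
Therefore $\sum_{m_W\geq2}\log|W|\ll\Lambda+n\ll\Lambda$. If $R_2$ is
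the centralizer in $R_1$ of all these cells, then
\begin{equation}\label{R2}
\log|R:R_2|\ll\Lambda\qquad\text{and}\qquad
R_2/V\leq\prod_{m_W=1}\Gamma\mathrm L_1(q_W).
\end{equation}

From now on $W$ ranges over the cells with $m_W=1$. Let $R_3$ consist
of the elements of $R_2$ that are $\FF_{q_W}$-linear on every $W$.
Then $\alpha=|R_2:R_3|$ divides $\prod_Wa_W$, and
$k_{\pi'}(R_3)\leq\alpha e^{O(\Lambda)}$. As $R_3/V$ is abelian,
\begin{equation}\label{R3}
|R_3/V|_{\pi'}\leq\alpha e^{O(\Lambda)}.
\end{equation}
Counting the orbits of $R_3$ on $V$, we obtain
\[\prod_Wq_W\leq k_{\pi'}(R_3)\,|R_3/V|\leq
\alpha^2e^{O(\Lambda)}\prod_W(q_W-1)_\pi.\]
Consequently
\begin{equation}\label{torus}
\sum_W\log(q_W-1)_{\pi'}\leq2\log\alpha+O(\Lambda).
\end{equation}

If $a_W\geq2$, then $\log(q_W-1)_{\pi'}\geq\frac13\log q_W-O(1)$ by
Lemma~\ref{numbers}, whereas $2\log a_W\leq\frac16\log q_W+O(1)$.
Since $n\ll\Lambda$, it follows from \eqref{torus} that
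\[\sum_{a_W\geq2}\log q_W+\sum_{a_W=1}\log(q_W-1)_{\pi'}\ll\Lambda.\]
This completes the bound on the total weight. It also bounds
$\log\alpha$ and $\log|R_3:R_3\cap A(G,\Omega)|$ by $O(\Lambda)$,
which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{solvable}]
We may assume that $G\neq1$, so that $k\geq2$. By Lemma~\ref{frame},
we may also assume that $G$ has a frame with $V=\bF(G)$. Take $N=G$ in
Proposition~\ref{weights}. Then $\Lambda=1+\log k$, and (ii) follows.

Up to \eqref{R2}, the proof of that proposition used the finiteness of
$\pi$ only to bound the non-abelian composition factors of $R$. So for
solvable $R$, the statement \eqref{R2} holds for every $\pi$, with an
absolute constant. As $R_2/V$ is metabelian, this proves (i).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-main}

Let $G=\Sy_d$ with $d$ large. Then $A=1$, and
Proposition~\ref{simple}(i) gives
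\[\log|G|\sim d\log d\sim\kappa_\pi(\log k)^2\log\log k.\]
So the constant cannot be improved.

For the upper bound, Lemma~\ref{frame} allows us to assume that $G$ has
a frame $\Omega$ with $V=\bF(G)$, and that $G=V\rtimes G_0$. Put
$A=A(G,\Omega)$ and $\lambda=\log k$. Propositions~\ref{radical}
and~\ref{weights} bound $|G:A|$ in terms of $k$, so we may assume that
$\lambda$ is large. They also give
\begin{equation}\label{total}
|\Omega|\ll\sum_{W\in\Omega}w(W)\ll\lambda^2(\log\lambda)^7.
\end{equation}
The symbol $\pl$ will stand for a quantity bounded by a fixed power of
$\log\lambda$, not necessarily the same at each occurrence.

We need a way to restrict $G$ to some of the cells. Let $G$ act, on the
right, on the disjoint union of the cells: $G_0$ acts by conjugation,
and $v\in V$ translates each abelian cell $W$ by the $W$-component of
$v$ and fixes the other cells pointwise. The non-abelian cells lie in
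$G_0$, since they are perfect subgroups of
$\bC_G(V)=V\times\bC_{G_0}(V)$. So each cell, as a subgroup of $G$,
acts faithfully on itself and trivially on all the other cells.

For $\Sigma\subseteq\Omega$, let $G^\Sigma$ be the group induced on the
union of the cells in $\Sigma$ by the stabilizer of $\Sigma$. It is a
semidirect product of the product of the abelian cells in $\Sigma$ by a
group of automorphisms of $\prod_{W\in\Sigma}W$. If $\bN_G(W)$
stabilizes $\Sigma$ for every $W\in\Sigma$, then $\Sigma$ is a frame
for $G^\Sigma$.

Call $\Al_d$ a \emph{giant} if
\[d\geq d_0:=\lambda^2/(\log\lambda)^{14}.\]
Fix a chief series of $G$, and let $\Al_{d_1},\dots,\Al_{d_u}$ be the
giant simple direct factors of its chief factors. Giants are large, so
$u\leq\pl$ by Proposition~\ref{radical}(ii) and
Corollary~\ref{simplecor}. Let $\Delta_i$ be the set of the $d_i$ point
stabilizers in the $i$th giant. Then $G$ acts by conjugation on
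$\Delta=\Delta_1\sqcup\dots\sqcup\Delta_u$. Let $K$ be the kernel of
this action.

\medskip

\textbf{Claim 1}: $K$ has no giant composition factor, and $G/K$
contains $\prod_i\Alt(\Delta_i)$. Moreover $\sum_id_i\ll\lambda^2$ and
\[\log|G:K|\leq(\kappa_\pi+o(1))\lambda^2\log\lambda.\]

\medskip

Proof: The group $K$ centralizes the giant chief factors in our series,
and hence avoids them. So all $u$ giants are composition factors of
$G/K$. The normal subgroup $(G/K)\cap\prod_i\Alt(\Delta_i)$ has index
at most $2^uu!$, which is less than the order of any giant. It
therefore has all $u$ giants as composition factors, and so it equals
$\prod_i\Alt(\Delta_i)$.

Comparing cycle types on the sets $\Delta_i$, we get
$\prod_ic(\Al_{d_i})\leq k\,u!$. By Proposition~\ref{simple}(i),
$\sum_i\sqrt{d_i}\leq(1+o(1))\lambda/\gamma$. Hence
$\sum_id_i\leq(1+o(1))\lambda^2/\gamma^2$ and
$\log d_i\leq(2+o(1))\log\lambda$. Since $|G:K|\leq u!\prod_id_i!$ and
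$\kappa_\pi=2/\gamma^2$, the claim follows.

\medskip

It remains to prove that $\log|K:K\cap A|=o(\lambda^2\log\lambda)$. We
divide $\Omega$ into three $G$-invariant sets. Let $\Omega_1$ consist
of the cells $W$ such that $\bN_G(W)$ fixes a point of $\Delta$. Let
$\Omega_2$ consist of the other cells $W$ for which $X_W$ has a giant
composition factor. Let $\Omega_0$ be the rest.

For $s=0,1,2$, let $K_s$ be the subgroup of elements of $K$ whose
images in $G^{\Omega_s}$ lie in $A(G^{\Omega_s},\Omega_s)$. Then
$K\cap A=K_0\cap K_1\cap K_2$.

\medskip

\textbf{Claim 2}: $\log|K:K_0|\ll\lambda^2$.

\medskip

Proof: By Proposition~\ref{radical}(iii) with $D=d_0$, and
Proposition~\ref{weights}, it suffices to show that $G^{\Omega_0}$ has
no giant composition factor. The kernel of its action on $\Omega_0$
is, modulo the abelian cells, a subdirect product of normal subgroups
of the groups $X_W$. So this kernel has none.

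Suppose then that the permutation group induced on some orbit
$\mathcal O\subseteq\Omega_0$ has a giant composition factor $\Al_d$.
Take a maximal chain of block systems of $\mathcal O$. There are
consecutive systems $\mathcal D$ and $\mathcal E$, with $\mathcal D$
the finer one, such that $\Al_d$ is a composition factor of the group
$U$ induced on $\mathcal D$ by the kernel of the action on
$\mathcal E$.

The stabilizer of an $\mathcal E$-block induces a primitive group on
the $\mathcal D$-blocks inside it, and $U$ is a subdirect product of
normal subgroups of these primitive groups. So they have $\Al_d$ as a
composition factor. By \eqref{total} and Lemma~\ref{perm}(iii), they
are $\Al_d$ or $\Sy_d$ in the natural action. Thus $U'$ is a subdirect
product, and hence a direct product, of copies of $\Al_d$. Exactly one
of its simple factors acts nontrivially inside a given
$\mathcal E$-block. As $G$ is transitive on $\mathcal E$, the group
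$U'$ is a chief factor of $G$. It is therefore $G$-isomorphic to a
factor of our chief series.

Let $W\in\mathcal O$. Then $\bN_G(W)$ normalizes the simple factor of
$U'$ that acts inside the $\mathcal E$-block of $W$. It also
normalizes the stabilizer, in this factor, of the $\mathcal D$-block
of $W$. So $\bN_G(W)$ fixes a point of $\Delta$, contrary to
$W\notin\Omega_1$.

\medskip

\textbf{Claim 3}: $\log|K:K_2|\leq\pl$.

\medskip

Proof: Let $W\in\Omega_2$. If $W$ is non-abelian, then $W$ is itself a
giant, so $w(W)\gg d_0$. A normal subgroup of $X_W$ without giant
composition factors is then trivial.

Suppose that $W$ is abelian. By \eqref{total} and
Lemma~\ref{primitive}(ii), $X_W$ has a component $L$ with
$L/\bZ(L)\cong\Al_d$ a giant and $\bC_W(L)=0$. For $d\geq9$, a
nontrivial projective representation of $\Al_d$ has degree at least
$d-2$ in every characteristic \cite[Proposition~5.3.7]{KL}. So again
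$w(W)\gg d_0$. Moreover $W$ is a completely reducible $L$-module, and
the centralizer of $L$ in $\GL(W)$ is $\prod_j\GL_{s_j}(F_j)$ for
finite fields $F_j$ with
\[\sum_js_j\log|F_j|\leq\frac{\log|W|}{d-2}\leq\pl.\]
This centralizer therefore has order at most $e^\pl$. It contains
every normal subgroup of $X_W$ without giant composition factors.

By \eqref{total} we now have $|\Omega_2|\leq\pl$. So the kernel of the
action of $K$ on $\Omega_2$ has index at most $e^\pl$ in $K$. This
kernel is normal in $G$ and has no giant composition factor. Hence its
image in each $X_W$ has order at most $e^\pl$, and the claim follows.

\medskip

We turn to $\Omega_1$. By its definition there is a $G$-equivariant map
$\varphi\colon\Omega_1\to\Delta$. Fix $i$ such that
$\Sigma=\varphi^{-1}(\Delta_i)$ is nonempty, and put $d=d_i$ and
$H=G^\Sigma$. The stabilizer of $\Sigma$ has index at most $u$ in $G$,
so $k_{\pi'}(H)\leq uk$. The group $H$ induces at least
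$\Alt(\Delta_i)$ on $\Delta_i$. Let $B$ be the kernel of this action.

For $j\in\Delta_i$, put
\[\Sigma_j=\varphi^{-1}(j),\qquad X_j=G^{\Sigma_j},\qquad
A_j=A(X_j,\Sigma_j).\]
This makes sense because $\Sigma_j$ is a frame for $X_j$. We call the
union of the cells in $\Sigma_j$ the \emph{fibre} over $j$. If
$x\in H$ fixes $j$, then $x_j\in X_j$ denotes the permutation that $x$
induces on this fibre.

\medskip

\textbf{Claim 4}: The subgroup $\{x\in B: x_j\in A_j\text{ for all }
j\}$ has index at most $\exp(\pl+O(d(\log\log\lambda)^3))$ in $B$.

\medskip

Proof: (i) We first construct elements of small support. The $d$ sets
$\Sigma_j$ are conjugate, so by \eqref{total} each has total weight at
most $\pl$. Since $\log|\Aut(W)|\ll(\log|W|)^2$ for every cell, it
follows that $|X_j:A_j|\leq e^\pl$. A prime divisor of $|X_j|$ divides
$|X_j:A_j|$, or lies in $\pi$, or divides the order of an abelian cell
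in $\Sigma_j$. So there are at most $\pl$ such primes.

Call a prime \emph{admissible} if it is odd, is not in $\pi$, and does
not divide $|X_j|$. Admissible primes do not divide $|B|$. Put
\[\mu=\lceil(\log\lambda)^{16}\rceil,\qquad
\nu=\lceil4\lambda/\mu\rceil,\]
and let $\ell_0<\dots<\ell_\nu$ be the first $\nu+1$ admissible primes.
By Chebyshev's estimate, $\ell_\nu\ll\nu\log\lambda$. Hence, for large
$\lambda$,
\begin{equation}\label{room}
\ell_0+\mu(\ell_1+\dots+\ell_\nu)\leq
O\bigl(\lambda^2/(\log\lambda)^{15}\bigr)<d.
\end{equation}

Let $\mathcal G$ be the set of elements of $H$ that have order $\ell_s$
and induce an $\ell_s$-cycle on $\Delta_i$, for some $0\leq s\leq\nu$.
Every $\ell_s$-cycle is induced by an element of $\mathcal G$: take the
$\ell_s$-part of any preimage, and note that $\ell_s\nmid|B|$. If
$g\in\mathcal G$ fixes $j$, then $g_j=1$, because $\ell_s\nmid|X_j|$.

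\medskip

(ii) Next we find a subgroup of $B$ of small index whose action on
different fibres is almost independent. For $j\neq j'$ put
\[T_j=\{x_j: x\in B,\ x_{j'}=1\}.\]
Conjugation by elements of $\mathcal G$ that fix $j$ shows that $T_j$
does not depend on $j'$. Hence $T_j\trianglelefteq X_j$, and $H$
permutes the groups $T_j$. Also $T_j$ contains the cells in $\Sigma_j$.

Let $T=\{x\in B:x_j\in T_j\text{ for all }j\}$. Then $T$ contains every
element of $B$ that is trivial on some fibre. This has two
consequences. First, $\mathcal G$ centralizes $B/T$. Second, if
$x\in B$ and $x_j\in T_j$ for one $j$, then $x\in T$. Indeed, choose
$x'\in B$ that is trivial on another fibre and has $x'_j=x_j$; then
$x'$ and $xx'^{-1}$ both lie in $T$. Thus $B/T\cong B_j/T_j$, where
$B_j\trianglelefteq X_j$ is the image of $B$.

Put $Y_j=T_j(A_j\cap B_j)\trianglelefteq X_j$. The preimages in $B$ of
the groups $Y_j$ contain $T$ and are permuted transitively by
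$\langle\mathcal G\rangle$, which centralizes $B/T$. So they are all
equal to one subgroup $N\trianglelefteq H$, and
\[|B:N|\leq|X_j:A_j|\leq e^\pl.\]
As $Y_j/T_j$ is a $\pi$-group, all $\pi'$-elements of $Y_j$ lie in
$T_j$. Put $c=k_{\pi'}(Y_j)$.

\medskip

(iii) Let $H_0=N\langle\mathcal G\rangle$. Then $H_0/N$ is a central
extension of $\Al_d$ by $(H_0\cap B)/N$. Its abelianization has order
dividing $|B|$ and is generated by elements of order prime to $|B|$,
so $H_0/N$ is perfect. The Schur multiplier of $\Al_d$ has order $2$,
and therefore $|H_0\cap B:N|\leq2$. Also $|H:H_0|\leq2|B:N|$, so that
\begin{equation}\label{H0}
k_{\pi'}(H_0)\leq e^{\pl}k\leq e^{2\lambda}.
\end{equation}

The stabilizer of $j$ in $H_0$ is generated by $H_0\cap B$ and the
elements of $\mathcal G$ that fix $j$. So it induces on the fibre over
$j$ a group containing $Y_j$ with index at most $2$. Call an
$H_0$-orbit of pairs $(j,y)$, where $y$ is a $\pi'$-element of $Y_j$, a
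\emph{colour}. There are at least $c/2$ colours, and each of them
occurs over every $j$.

\medskip

(iv) We now show that $c\leq2\mu$. Fix $J\subset\Delta_i$ with
$|J|=\ell_0-1$. We assert that, for $j\notin J$ and $y\in T_j$, some
element of $N$ induces $y$ over $j$ and is trivial outside the fibres
over $J\cup\{j\}$. To see this, let $g\in\mathcal G$ induce a cycle on
$J\cup\{j\}$, let $j'\in J$ be the point that $g$ maps to $j$, and take
$x\in B$ with $x_j=y$ and $x_{j'}=1$. Then $x(g^{-1}xg)^{-1}$ has the
required properties.

By \eqref{room} we can choose disjoint cycles on $\Delta_i\setminus J$,
with $\mu$ of them of length $\ell_s$ for each $1\leq s\leq\nu$. Lift
each to an element of $\mathcal G$. These lifts have disjoint supports,
and we let $g$ be their product. Choose a point $j$ in each cycle, and
an arbitrary $\pi'$-element $y(j)\in Y_j$. By the previous paragraph,
there is $x\in N$ that induces $y(j)$ over each chosen point $j$ and is
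trivial over all other points outside $J$.

Put $h=xg\in H_0$. If the chosen point $j$ lies in a cycle of length
$\ell$, then $(h^\ell)_j=y(j)$. Hence $h$ has $\pi'$-order on the union
of the fibres over $\Delta_i\setminus J$. Replace $h$ by its
$\pi'$-part. This does not change its action on that union, and $h$
still fixes the points of $J$.

Give a cycle of $h$ on $\Delta_i$, of length $\ell>1$, the colour of
$(j,(h^\ell)_j)$. This colour is the same for all points $j$ of the
cycle. For each length, the multiset of colours of the cycles of that
length depends only on the $H_0$-class of $h$. Our construction
realizes every choice of these $\nu$ multisets. If $c>2\mu$, there are
at least $\mu+1$ colours, and so
\[k_{\pi'}(H_0)\geq\binom{2\mu}{\mu}^{\nu}\geq2^{\mu\nu}\geq
2^{4\lambda}>e^{2\lambda}.\]
This contradicts \eqref{H0}.

\medskip

(v) We have shown that $\log k_{\pi'}(Y_j)\ll\log\log\lambda$. Apply
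Proposition~\ref{radical} to $Y_j$, and then apply
Proposition~\ref{weights} to the normal subgroup $Y_j$ of $X_j$. This
gives
\[\log|Y_j:Y_j\cap A_j|\ll(\log\log\lambda)^3.\]
The index in the claim is at most $|B:N|\prod_j|Y_j:Y_j\cap A_j|$, so
the claim is proved.

\medskip

For each $i$, the image of $K$ in $H$ lies in $B$. Summing the bound of
Claim 4 over $i$, and using $u\leq\pl$ and $\sum_id_i\ll\lambda^2$, we
obtain $\log|K:K_1|\ll\lambda^2(\log\log\lambda)^3$. Together with
Claims 2 and 3, this yields
\[\log|K:K\cap A|\ll\lambda^2(\log\log\lambda)^3
=o(\lambda^2\log\lambda).\]
The theorem now follows from Claim 1.\qed

\section{Proofs of Theorem~\ref{uniform} and of the
corollaries}\label{sec-rest}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Let $\pi=\{p\}$, so that $\bR(G)=\bO_\infty(G)$. We may assume that
$k\geq2$. The constants in Corollary~\ref{simplecor} are absolute, and
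hence so are those in Proposition~\ref{radical}.

Apply the argument of Section~\ref{sec-main} to $G/\bO_\infty(G)$.
There are no abelian cells, so Proposition~\ref{weights} holds
trivially with constant $1$ wherever it is used. In Claim 1, use
Corollary~\ref{simplecor} instead of Proposition~\ref{simple}(i); this
gives $\sum_i\sqrt{d_i}\ll\lambda$. No other step depends on $p$. So
\[\log|G:\bO_\infty(G)|\ll(\log k)^2\log\log8k\]
with an absolute constant.

By Lemma~\ref{frame}, we may assume that $G$ has a frame with
$V=\bF(G)$. Follow the proof of Proposition~\ref{weights} with $N=G$.
As $R$ is solvable, the constants in \eqref{R2}, \eqref{R3} and
\eqref{torus} are absolute. Since $R_2/R_3$ is abelian,
$\alpha_{p'}\leq k_{p'}(R_2)\leq e^{O(\Lambda)}$. Also
$\log\alpha_p\leq\sum_{p\mid a_W}\log a_W$. Now \eqref{torus} and the
last part of Lemma~\ref{numbers} give
\[\frac13\sum_{p\mid a_W}\log q_W\leq
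2\sum_{p\mid a_W}\log a_W+O(\Lambda).\]
It follows that $\sum_{p\mid a_W}\log q_W\ll\Lambda$, and so
$\log\alpha\ll\Lambda$. By \eqref{R3}, the Sylow $p$-subgroup of the
abelian normal subgroup $R_3/V$ has index at most $e^{O(\Lambda)}$ in
$G/V$. All constants here are absolute, and
$\Lambda=1+\log k+\log|G:\bO_\infty(G)|$. This proves both assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{questions}]
If $S$ is a non-abelian simple $\pi$-group, then each direct power of
$S$ has trivial solvable radical and just one $\pi$-regular class. If
there is no such $S$, then all $\pi$-groups are solvable. Hence
Theorem~\ref{main} applies to $G/\bO_\infty(G)$, and necessarily $A=1$.
By the theorems of Burnside and of Feit and Thompson, this is the case
when $|\pi|\leq2$ or $2\notin\pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite}]
If $r\notin\pi$ is a prime, then $\bO_\pi(\AGL_1(r))=1$ and
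\begin{equation}\label{AGL}
k_{\pi'}(\AGL_1(r))=(r-1)_{\pi'}+1.
\end{equation}
So (i) implies (ii).

Assume (ii), and let $G$ be as in (i). By Propositions~\ref{radical}
and~\ref{weights}, a frame for $G/\Phi(G)$ has total weight bounded in
terms of $k$. By (ii), the orders of its cells are then bounded. Hence
$|M|$ is bounded, and so is $|G/\Phi(G)|$. The $\pi'$-group $\Phi(G)$
contains at most $k$ factors of a chief series of $G$ through it. Each
of these is centralized by $\bF(G)$ and has at most $k$ orbits under
$G$, so its order is at most $k|G/\bF(G)|$. Thus $|G|$ is bounded.
\end{proof}

\section{Examples and open questions}\label{sec-examples}

Theorem~\ref{main} does not extend to all sets of primes. If $\pi$
consists of all primes other than $r$, then the simple groups
$\PSL_2(r^f)$ have at most three $\pi$-regular classes.

Nor can Theorem~\ref{uniform} be extended to pairs of primes, unless
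there are only finitely many Mersenne primes. Let $p=2^a-1>3$ be prime
and take $\pi=\{a,p\}$. The group
$G=\mathrm A\Gamma\mathrm L_1(2^a)$ has $\bO_\pi(G)=1$ and two
$\pi$-regular classes, but every abelian normal subgroup of
$G/\bF(G)$ has index at least $a$.

Moret\'o and Nguyen also asked whether, in their main theorem,
$k_{p'}(G)$ can be replaced by the largest multiplicity of a
$p$-regular class size \cite[Question~9.2]{MN}. We do not settle this.
However, a positive answer would imply that there are finitely many
Fermat primes. Indeed, let $q_i=2^{n_i}+1>3$, for $1\leq i\leq t$, be
Fermat primes with $n_{i+1}\geq4n_i$, and put
\[G=\prod_{i=1}^t\bigl(\AGL_1(q_i)\wr\Sy_3\bigr).\]
The $2$-regular classes of $\AGL_1(q)\wr\Sy_3$, for $q=q_i$, have
centralizers of orders
\[6q^3(q-1)^3,\quad2q^3(q-1)^2,\quad2q^3(q-1),\quad6q^3,\quad
3q(q-1),\quad3q.\]
A $2$-regular class of $G$ is therefore determined by the exponents of
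$2,q_1,\dots,q_t$ in its centralizer order. So all $2$-regular class
sizes are distinct, and $\bO_2(G)=1$. But $G/\bF(G)$ is a direct
product of $t$ groups of derived length $3$, and its metabelian
subgroups have index at least $2^t$.

Finally, the polynomial shape of the bound in
Theorem~\ref{solvable}(ii) is optimal. By \eqref{AGL}, the groups
$\AGL_1(r)$ require index $k-1$, and $k$ is unbounded in this family.
We have not determined the exponent.

\begin{question}
What is the infimum of the exponents $C$ for which
Theorem~\ref{solvable}(ii) holds for all sufficiently large $k$? How
does it depend on $\pi$?
\end{question}

\end{document}
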